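\documentclass{amsart}
\usepackage{amssymb,mathrsfs,enumitem}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate]{label=(\roman*),leftmargin=*}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{con}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{egs}[thm]{Examples}

\newcommand{\D}{\mathscr D}
\newcommand{\V}{\mathscr V}
\newcommand{\U}{\mathscr U}
\newcommand{\Q}{\mathscr Q}
\newcommand{\A}{\mathscr A}
\newcommand{\Spc}{\mathscr S}
\newcommand{\Psh}{\mathscr P}
\newcommand{\T}{\mathcal T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Set}{\mathrm{Set}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\op}{^{\mathrm{op}}}
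\newcommand{\pt}{[0]}
\newcommand{\one}{\mathbf 1}
\newcommand{\HOM}{\mathsf{HOM}_{\mathrm{cc}}}
\newcommand{\Stab}{\mathsf{Stab}_L}
\newcommand{\Abs}{\mathsf{Abs}_L}
\newcommand{\AFF}{\mathsf{AFF}}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\Fun}{Fun}

\title{Universal derivators for generalized stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every set $\Phi$ of functors we construct a closed symmetric monoidal derivator whose modules are exactly the left $\Phi$-stable derivators of Groth and Shulman. Among these derivators it is free on one object. We use it to determine all functors which are absolute for stable derivators and, for functors whose domains have no non-trivial endomorphisms, all classes which characterize stability. Finite posets define the vacuous notion of stability, pointedness, semiadditivity, one notion for each thick subcategory of finite spectra, and no others.
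\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Spaces act on every homotopy theory, pointed spaces act on the pointed ones, and spectra act on the stable ones. In the last two cases an exactness property turns out to be the same thing as an action of one particular homotopy theory.

Groth and Shulman \cite{GS} placed these exactness properties in a common family. Given a class $\Phi$ of functors between small categories, they call a derivator $\D$ \emph{left $\Phi$-stable} if $u_!\colon\D^A\to\D^B$ preserves right Kan extensions for each $u\colon A\to B$ in $\Phi$. We will just say \emph{$\Phi$-stable}, and a category $A$ will stand for the functor $A\to\pt$. Their first main theorem identifies ordinary stability with $\Phi$-stability for the class of homotopy finite categories. This leads to the following question.

\medskip
\textbf{Question:} Is there, for every $\Phi$, a universal $\Phi$-stable derivator which acts on all the others? For which $\Phi$ is it the derivator of spectra?
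\medskip

The second main theorem of \cite{GS} goes some way towards the first half. It exhibits the relevant limits in a $\Phi$-stable derivator $\D$ as weighted colimits, with weights in the cocontinuous endomorphisms of $\D$. This base depends on $\D$ and is only a left derivator. The authors announce a universal base for presentable $\infty$-categories, in a sequel which to our knowledge has not appeared, and they consider the corresponding statement for derivators unlikely. They also leave unproved that semiadditive derivators are governed by $E_\infty$-spaces.

We show that the statement does hold for derivators, without any hypothesis of presentability, strongness, or regularity. Write $\HOM(\V,\D)(A)$ for the category of cocontinuous morphisms $\V\to\D^A$. The following is Theorem~\ref{thm:main}.

\begin{thm*}
For every set $\Phi$ of functors there is a closed symmetric monoidal derivator $\V_\Phi$, underlying a presentable $\infty$-category, such that the following are equivalent for every derivator $\D$.
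\begin{enumerate}
\item The derivator $\D$ is $\Phi$-stable.
\item Evaluation at the unit $\HOM(\V_\Phi,\D)\to\D$ is an equivalence.
\item The derivator $\D$ admits the structure of a $\V_\Phi$-module.
\end{enumerate}
In that case the module structure is essentially unique and has cotensors.
\end{thm*}

In particular, the single derivator $\V_\Phi$ detects which functors are absolute for all $\Phi$-stable derivators (Corollary~\ref{cor:detect}). For sets $\Phi$, this settles the third question of \cite[\S3]{GS}. For finite discrete categories, $\V_\Phi$ is indeed the derivator of $E_\infty$-spaces. Two natural strengthenings of the theorem are false: one cannot allow proper classes $\Phi$, and one cannot ask for hom-objects (Remarks~\ref{rmk:class} and~\ref{rmk:hom}).

\medskip
\textbf{Answer \#1:} Every notion of stability defined by a set of functors is classified by a derivator, just as ordinary stability is classified by spectra.
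\medskip

For the second half of the question we need some terminology. The \emph{weights} of $u\colon A\to B$ are the presheaves $W=B(u-,b)$ on $A$, for $b\in B$. A weight is \emph{free} if it is a coproduct of representables. It has \emph{type FP} if the presheaf of abelian groups $\Z W$ has a finite resolution by finitely generated projectives. It \emph{has a top} if some object in its support $\{a\mid W(a)\neq\emptyset\}$ receives a morphism from every object in the support. The empty category does not count as acyclic. Proposition~\ref{prop:FP}, Theorem~\ref{thm:criterion}, and Corollary~\ref{cor:posets} give:

\begin{thm*}
Let $\Phi$ be a class of functors.
\begin{enumerate}
\item Every stable derivator is $\Phi$-stable if and only if all weights of $\Phi$ have type FP.
\item Suppose that the domains of the functors in $\Phi$ have no non-trivial endomorphisms. Then $\Phi$-stability is equivalent to stability if and only if all weights have type FP, some weight is not free, some weight has no top, and some comma category $(u/b)$ with $u\in\Phi$ is not rationally acyclic.
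\item The notions defined by classes of finite posets are the vacuous one, pointedness, semiadditivity, and exactly one for each thick subcategory of finite spectra. The largest thick subcategory gives ordinary stability.
\end{enumerate}
\end{thm*}

The class in (i) is strictly larger than the class of left homotopy finite functors obtained in \cite{GS}. By (ii), a single shape can replace all homotopy finite ones, with no assumption of pointedness.

\medskip
\textbf{Answer \#2:} Forcing the colimits over a connected, nonempty, finite poset to commute with all limits produces spectra precisely when that poset has nonzero reduced rational homology.
\medskip

The criterion in (ii) is false without the hypothesis on endomorphisms (Remark~\ref{rmk:endo}). We do not have an explicit criterion for arbitrary domains.

Several special cases of the first theorem are known. For derivators, the universal properties of spaces and pointed spaces are due to Cisinski \cite{Cis}, following Heller. That of spectra goes back to Heller \cite{Hel}; see also \cite[Appendix~A]{CT} and \cite{Col}. For presentable $\infty$-categories, such classifying objects appear in \cite[\S4.8.2]{HA}, \cite{GGN}, and \cite{Har}, and they are called modes in \cite{CSY}. The link between absolute weights and adjunctions is due to Street \cite{Str} and was carried over to derivators in \cite{PS}. Campion \cite{Cam} studies the related process of freely adjoining duals.

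The obstacle for general derivators is that a transfinite construction cannot simply be followed stage by stage, since compatible diagrams need not glue. We avoid this by generating $\V_\Phi$ from a \emph{single} diagram, obtained from one object by one left and one right Kan extension. That diagram exists in every derivator.

The paper is organized as follows. In \S\ref{sec:copowers} we construct this diagram, and in \S\ref{sec:forcing} we impose relations on it to obtain $\V_\Phi$. The universal property is proved in \S\ref{sec:modules}. In \S\ref{sec:weights} we use it to reduce the second theorem to presentable $\infty$-categories, where we prove it.

\medskip
\textbf{Prerequisites.} We use the conventions of \cite{GS}, and cite it by the numbering of the arXiv version. Thus $\Stab(\Phi)$ is the collection of $\Phi$-stable derivators, and $\Abs(\Upsilon)$ is the class of functors $u$ such that all members of $\Upsilon$ are $u$-stable. We need two results from there. First, $\D$ is $\Phi$-stable if and only if $(u\op)_*$ is cocontinuous for all $u\in\Phi$, that is, if and only if $\D\op$ is $\Phi$-stable \cite[Cor.~5.3]{GS}. We refer to this as \emph{duality}. Second, by \cite[\S3]{GS},
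\begin{gather*}
\mathsf{POINT}=\Stab(\{\emptyset\}),\qquad \mathsf{SEMIADD}=\Stab(\mathsf{FINDISC}),\\
\mathsf{STABLE}=\Stab(\mathsf{FIN})=\Stab(\{\emptyset,\ulcorner\}).
\end{gather*}
Here $\mathsf{FINDISC}$ and $\mathsf{FIN}$ are sets of representatives for the finite discrete and the homotopy finite categories, and $\ulcorner=(1\leftarrow0\to2)$.

We also use presentable $\infty$-categories and their tensor product \cite{HTT,HA}. A complete and cocomplete $\infty$-category $\Q$ has an underlying derivator $A\mapsto\mathrm h\Fun(A,\Q)$, which we again denote by $\Q$. We write $\Spc$ for spaces and $\Psh(C)=\Fun(C\op,\Spc)$. Functors to the terminal category $\pt$ are denoted by $\pi$.

\section{Stability and limits of copowers}\label{sec:copowers}

We start from Cisinski's universal property.

\begin{thm}[Cisinski]\label{thm:cis}
Let $C$ be a small category and $\D$ a derivator.
\begin{enumerate}
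\item Evaluation at the Yoneda diagram $y$ is an equivalence $\HOM(\Psh(C),\D)\to\D^C$. Every $A$-shaped diagram in $\Psh(C)$ is isomorphic to $f_!g^*y$ for some span of small categories $A\xleftarrow{f}H\xrightarrow{g}C$.
\item For a set $S$ of maps in $\Psh(C)$, restriction identifies $\HOM(S^{-1}\Psh(C),\D)$ with the full subprederivator of $\HOM(\Psh(C),\D)$ on the morphisms inverting $S$.
\end{enumerate}
\end{thm}

For (i) see \cite[Cor.~3.26]{Cis} and \cite[\S3]{Tab}, and for (ii) see \cite[\S4]{Tab}. Part (ii) does not require $\D$ to be strong. Indeed, the maps inverted by a cocontinuous $F$ form a strongly saturated class. If this class contains $S$, it contains the units of the reflection $\ell\dashv i$ onto $S^{-1}\Psh(C)$ \cite[Prop.~5.5.4.15]{HTT}. Then $F\cong Fi\ell$, and $Fi$ is cocontinuous because left Kan extensions in the localization are given by $\ell u_!i$. We write $\widehat Y\colon\Psh(C)\to\D$ for the cocontinuous extension of $Y\in\D(C)$.

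Until the end of \S\ref{sec:modules} we fix a set $\Phi$ of functors. We may assume that it contains the identity of $\pt$, whose weight we call \textbf{trivial}. For a weight $W=B(u-,b)$ of $u\colon A\to B$ we put
\[
J=A\op,\qquad I_W=(u/b)\op,
\]
and we let $w\colon I_W\to J$ be the projection, a discrete opfibration with fibers $W(j)$. The pointwise formula gives
\[
b^*(u\op)_*\cong\{W,-\}:=\mathrm{lim}_{I_W}\,w^*\colon\D^J\to\D .
\]
By duality, $\D$ is $\Phi$-stable if and only if $\{W,-\}$ is cocontinuous for all weights $W$ of $\Phi$.

For $K\colon I\to\Set$ with associated discrete opfibration $q$, the \textbf{copower} morphism is $K\cdot(-)=q_!\pi^*\colon\D\to\D^I$. It is a left adjoint, and it is compatible with restriction of $K$. The cocontinuous morphism $\widehat X\colon\Spc\to\D$ associated to $X\in\D(\pt)$ sends $K$ to $K\cdot X$.

\begin{con}\label{con:C}
A \textbf{diagram of sets} is a pair $(I,K)$ of a small category $I$ and a functor $K\colon I\to\Set$. A morphism $(I,K)\to(I',K')$ consists of a functor $v\colon I'\to I$ and a transformation $\varphi\colon Kv\to K'$. This is the usual category of diagrams, with the variance that makes limits functorial. It is symmetric monoidal, with
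\[
(I,K)\otimes(I',K')=(I\times I',K\times K'),\qquad \one=(\pt,*).
\]
Choose an infinite cardinal $\kappa$ such that all categories occurring in $\Phi$ are hereditarily of cardinality at most $\kappa$. Let $N$ be the small category of sets which are hereditarily of cardinality at most $\kappa$. For each weight $W$ of $\Phi$ define
\[
\iota_W(K)=(I_W,Kw),\qquad K\in N^J .
\]
Note that $N^J$ contains $W$ and all representables $J(j,-)$. Call a diagram \textbf{basic} if it is one of the $\iota_W(K)$, or if it is hereditarily of cardinality at most $\kappa$ and its shape has an initial object. Let $C$ be the full subcategory generated by the basic diagrams under $\otimes$. It is a small symmetric monoidal category.
\end{con}

\begin{con}\label{con:sigma}
Let $p\colon E\to C$ be the Grothendieck fibration with fiber $I$ over $c=(I,K)$. Its objects are pairs $(c,i)$ with $i\in I$. A morphism $(c,i)\to(c',i')$ is a morphism $(v,\varphi)\colon c\to c'$ together with a map $i\to v(i')$. Setting $k(c,i)=K(i)$ defines a functor $k\colon E\to N$. For any derivator $\D$ we obtain a morphism
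\[
\sigma\colon\D\to\D^C,\qquad \sigma X=p_*(k\cdot X).
\]
Since $p$ is a fibration, $p_*$ commutes with pullback along any functor into $C$ \cite[\S1.2]{Gro}. We call this \emph{base change}. In particular, the component of $\sigma$ at $c=(I,K)$ is
\[
\sigma_cX\cong\mathrm{lim}_I(K\cdot X),
\]
and $\sigma_\one\cong\id$.

There are two more functors $r,s\colon E\to C$, given by
\[
r(c,i)=(\pt,K(i)),\qquad s(c,i)=\big((i/I),\,K|_{(i/I)}\big).
\]
On morphisms, $s$ uses the functor $(i'/I')\to(i/I)$ sending $i'\to i''$ to $i\to vi'\to vi''$. We have natural transformations
\[
p\xrightarrow{\ \alpha\ }s\xleftarrow{\ \beta\ }r ,
\]
where $\alpha$ is given by the projection $(i/I)\to I$, and $\beta$ by the maps $K(i)\to K(i_1)$ for $i\to i_1$ in $(i/I)$. On the fiber over $c$ the functor $p$ is constant, so $\alpha$ restricts to a cone $\alpha_c\colon I^\lhd\to C$ with vertex $c$. Under the evident isomorphisms, $\alpha_{c\otimes c'}=\alpha_c\otimes\alpha_{c'}$.
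\end{con}

\begin{lem}\label{lem:sigma}
Let $\D$ be $\Phi$-stable and let $X\in\D(\pt)$.
\begin{enumerate}
\item The morphisms $p_*k^*\colon\D^N\to\D^C$ and $\sigma\colon\D\to\D^C$ are cocontinuous.
\item For $c\in C$ there is an isomorphism $(-\otimes c)^*\sigma X\cong\sigma(\sigma_cX)$ in $\D(C)$.
\item The diagram $\sigma X$ inverts the components of $\beta$ and sends each $\alpha_c$ to a limiting cone.
\item For each weight $W$ of $\Phi$ and each $K\in N^J$, the diagram $\iota_W^*\sigma X$ sends the cocone of all maps $J(j,-)\to K$ to a colimiting cocone.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Cocontinuity can be checked on components, and the component of $p_*k^*$ at $(I,K)$ is $\lim_IK^*$. For a basic diagram this is an evaluation, or a restriction followed by some $\{W,-\}$. For $c\otimes c'$ it is restriction along the product functor $N\times N\to N$, followed by the components for $c$ and $c'$ in the two variables. Hence all components are cocontinuous. The morphism $\sigma$ is the copower with the inclusion $N\to\Set$, followed by $p_*k^*$.

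(ii) Let $c=(I,K)$. The pullback of $p$ along $-\otimes c$ is $E\times I\to C$, and $k$ restricts to $k\times K$. Base change and the cocontinuity of $\sigma_c$ give
\[
(-\otimes c)^*\sigma X\cong p_*\,\mathrm{lim}_I\big(K\cdot(k\cdot X)\big)\cong p_*\sigma_c(k\cdot X)\cong p_*(k\cdot\sigma_cX).
\]

(iii) By base change, $\sigma X$ sends $\beta_{(c,i)}$ to the canonical map from $K(i)\cdot X$ to the limit of $K\cdot X$ over $(i/I)$. This is invertible because $\id_i$ is initial.

Next let $E'\to I^\lhd$ be the pullback of $p$ along $\alpha_c$. Its fiber over the vertex is $I$, and its part over $I$ is the arrow category $I^{[1]}$. A cone is limiting exactly when its limit over $I^\lhd$ maps isomorphically to its limit over $I$. By base change we must therefore show that restriction identifies the limits of $k\cdot X$ over $E'$ and over $I^{[1]}$. Let $t\colon E'\to I$ be the identity on the fiber over the vertex and the target functor on $I^{[1]}$. Then $k$ restricts to $Kt$. Both $t$ and $t|_{I^{[1]}}$ have the right adjoint $i\mapsto\id_i$, so both are homotopy initial. The two limits are thus compatibly identified with $\lim_I(K\cdot X)$.

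(iv) The pullback of $p$ along $\iota_W$ is $N^J\times I_W\to N^J$. Hence $\iota_W^*\sigma X$ is the image of the inclusion $N^J\to\Spc^J$ under the cocontinuous morphism
\[
\Spc^J\xrightarrow{\widehat X}\D^J\xrightarrow{\{W,-\}}\D .
\]
The cocone in question is colimiting in $\Spc^J$.
\end{proof}

\section{Forcing absoluteness}\label{sec:forcing}

We now localize $\Psh(C)$ in two steps. The first produces a candidate for $\{W,-\}$ which is visibly cocontinuous, and the second makes this candidate correct.

Equip $\Psh(C)$ with Day convolution, so that $y$ is symmetric monoidal. Call a map in $\Psh(C)$ a \textbf{$\Phi$-equivalence} if $\widehat{\sigma X}$ inverts it for every $\Phi$-stable $\D$ and every $X\in\D(\pt)$. By Lemma~\ref{lem:sigma}(ii) and Theorem~\ref{thm:cis}, we have
\[
\widehat{\sigma X}(-\otimes yc)\cong\widehat{\sigma(\sigma_cX)}.
\]
So if $S$ is a set of $\Phi$-equivalences, then so is $S\otimes C=\{f\otimes yc\mid f\in S,\ c\in C\}$. The localization at $S\otimes C$ is symmetric monoidal \cite[Prop.~2.2.1.9]{HA}.

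\begin{con}\label{con:V1}
Let $S_1$ consist of the maps $y(\beta_{(c,i)})$ and the maps
\begin{equation}\label{eq:density}
\colim_{J(j,-)\to K}\;y\,\iota_W\big(J(j,-)\big)\longrightarrow y\,\iota_W(K),
\end{equation}
for all weights $W$ of $\Phi$ and all $K\in N^J$. These are $\Phi$-equivalences by Lemma~\ref{lem:sigma}(iii) and (iv). Let $\V_1=(S_1\otimes C)^{-1}\Psh(C)$.

Let $\U$ be a \textbf{$\V_1$-algebra}, that is, a presentably symmetric monoidal $\infty$-category with a cocontinuous symmetric monoidal functor from $\V_1$. Write $[-]\colon C\to\U$ for the induced functor and $\one$ for the unit. The relations \eqref{eq:density} for the trivial weight give $[\pt,K]\simeq K\cdot\one$, naturally in $K\in N$. We obtain a transformation of functors $E\to\U$,
\[
\gamma\colon[p]\xrightarrow{[\alpha]}[s]\xrightarrow{[\beta]^{-1}}[r]\simeq k\cdot\one .
\]
Its restriction $\gamma_c$ to the fiber over $c=(I,K)$ is a cone from $[c]$ to $K\cdot\one$, isomorphic to $[\alpha_c]$. The cone $\gamma_\one$ is the identity.
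\end{con}

\begin{con}\label{con:T}
Fix a weight $W$ of $\Phi$ and a $\V_1$-algebra $\U$. The $\U$-module $\U^J\simeq\U\otimes\Psh(J\op)$ is free on $J\op$. Thus cocontinuous $\U$-linear functors out of $\U^J$, and linear transformations between them, are freely determined by their restrictions along $j\mapsto J(j,-)\cdot\one$. Consider the cocontinuous linear functors
\[
L=w_!\pi^*=W\cdot(-)\colon\U\to\U^J,\qquad T\colon\U^J\to\U,
\]
where $T$ is determined by $T(J(j,-)\cdot\one)=[\iota_WJ(j,-)]$.

The functor $K\mapsto T(K\cdot\one)$ on $N^J$ is left Kan extended from the representables. By \eqref{eq:density}, so is $K\mapsto[\iota_WK]$. Hence
\[
T(K\cdot\one)\simeq[\iota_WK],
\]
naturally in $K\in N^J$. The cones $\gamma_{\iota_WK}$ are natural in $K$, being the restriction of $\gamma$ to $N^J\times I_W$. Those for representable $K$ determine a linear transformation
\[
\varepsilon'\colon\pi^*T\to w^*
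\]
of functors $\U^J\to\U^{I_W}$. By the universal property of the left Kan extension, its component at $K\cdot\one$ is $\gamma_{\iota_WK}$ for \emph{every} $K\in N^J$. Let $\varepsilon\colon LT\to\id$ be its adjunct under $w_!\dashv w^*$.

The tautological section $*\to Ww$ defines a morphism $\one\to\iota_W(W)$ in $C$. Its image $\one\to TL\one$ determines a linear transformation $\eta\colon\id\to TL$. Finally, put
\[
e=T\varepsilon\circ\eta T\colon T\to T,
\]
and let $e_{W,j}$ be the component of $e$ at $J(j,-)\cdot\one$. All these data for $\U$ arise from those for $\V_1$ by extension of scalars.
\end{con}

\begin{lem}\label{lem:triangle}
We have $\varepsilon L\circ L\eta\simeq\id_L$, $\varepsilon\circ Le\simeq\varepsilon$, and $e\circ e\simeq e$. For $\U=\V_1\subseteq\Psh(C)$, the maps $e_{W,j}$ are $\Phi$-equivalences.
\end{lem}

\begin{proof}
By linearity it suffices to check the first identity at $\one$. There, the adjunct of $\varepsilon L\circ L\eta$ is the composite
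\[
\pi^*\one\to\pi^*[\iota_WW]\xrightarrow{\gamma_{\iota_WW}}Ww\cdot\one .
\]
The morphisms $(\one,*)\to(\iota_WW,i)$ in $E$ are natural in $i\in I_W$. Naturality of $\gamma$ along them, together with $\gamma_\one=\id$, identifies this composite with the map induced by the tautological section. That map is the unit of $w_!\dashv w^*$ at $\pi^*\one$, as required. The other two identities follow formally:
\[
\varepsilon\circ Le\simeq\varepsilon\circ\varepsilon LT\circ L\eta T\simeq\varepsilon,\qquad
e\circ e\simeq T(\varepsilon\circ Le)\circ\eta T\simeq e .
\]

Now let $c=\iota_WJ(j,-)$. The second identity gives $[\alpha_c]\circ\pi^*e_{W,j}=[\alpha_c]$ in $\V_1(I_W)$. If $\D$ is $\Phi$-stable and $X\in\D(\pt)$, then $\widehat{\sigma X}$ factors through $\V_1$, and it sends $[\alpha_c]$ to a limiting cone by Lemma~\ref{lem:sigma}(iii). It therefore sends $e_{W,j}$ to the identity.
\end{proof}

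\begin{defn}
Let $S_2$ be the set of all $e_{W,j}$. We put
\[
S=(S_1\cup S_2)\otimes C,\qquad \V=\V_\Phi=S^{-1}\Psh(C).
\]
\end{defn}

Thus $S$ consists of $\Phi$-equivalences, and $\V$ is a $\V_1$-algebra. Its derivator is closed symmetric monoidal.

\begin{prop}\label{prop:algebra}
Every $\V$-algebra $\U$ is $\Phi$-stable, and the functor $[-]\colon C\to\U$ is equivalent to $\sigma(\one)$.
\end{prop}

\begin{proof}
In $\U$ the linear transformation $e$ is invertible on generators, hence invertible. Being idempotent, it is homotopic to the identity. So both triangle identities hold, and $T$ is right adjoint to $L=w_!\pi^*$ with counit $\varepsilon$. This says that all components of $\varepsilon'$ are limiting cones. In particular $\{W,-\}\simeq T$ is cocontinuous for each $W$, and $\U$ is $\Phi$-stable.

We claim that $[\alpha_c]\otimes Y$ is limiting for all $c\in C$ and $Y\in\U$. For $c=\iota_WK$, linearity identifies this cone with the component of $\varepsilon'$ at $K\cdot Y$. If the shape of $c$ has an initial object $i$, then $\alpha_{(c,i)}$ is an isomorphism in $C$, and the claim is clear. If the claim holds for $c$ and $c'$, then it holds for $c\otimes c'$: we have $\alpha_{c\otimes c'}=\alpha_c\otimes\alpha_{c'}$, and the limit can be formed one variable at a time. This proves the claim.

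Taking $Y=\one$, we see that every $\gamma_c$ is limiting. Hence the adjunct $[-]\to p_*(k\cdot\one)=\sigma(\one)$ of $\gamma$ is an equivalence.
\end{proof}

The diagram $\sigma(\one)$ depends only on the $\infty$-category $\U$ and its unit. Applying the proposition to the two $\V$-algebra structures on $\V\otimes\V$ therefore gives the following.

\begin{cor}\label{cor:switch}
The functors $c\mapsto[c]\boxtimes\one$ and $c\mapsto\one\boxtimes[c]$ from $C$ to $\V\otimes\V$ are equivalent.\qed
\end{cor}

\section{Stability via modules}\label{sec:modules}

For any derivator $\D$, call $Y\in\D(C)$ a \textbf{model} if $\widehat Y$ inverts $S$. Cocontinuous morphisms preserve models. Theorem~\ref{thm:cis} identifies $\HOM(\V,\D)$ with the full subprederivator of $\D^C$ whose value at $A$ consists of the diagrams that are models at each $a\in A$. Under this identification, evaluation at the unit
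\[
\ev\colon\HOM(\V,\D)\to\D
\]
becomes evaluation at $\one\in C$. We first record how adjunctions pass from $\V$ to $\D$.

\begin{lem}\label{lem:adjoint}
Suppose that $\ev$ is an equivalence for $\D$. Let $A\xleftarrow{g}H\xrightarrow{f}B$ be functors such that $f_*g^*\colon\V^A\to\V^B$ is cocontinuous. Then $(f\op)_!(g\op)^*\colon\D^{A\op}\to\D^{B\op}$ has a left adjoint.
\end{lem}

\begin{proof}
For every small $A$, the $\infty$-category $\V^A$ is the localization of $\Psh(A\op\times C)$ at the maps $A(a,-)\cdot h$ with $a\in A$ and $h\in S$. By Theorem~\ref{thm:cis},
\[
\HOM(\V^A,\D)\simeq\HOM(\V,\D)^{A\op}\simeq\D^{A\op},
\]
and the composite is evaluation at the diagram $a\mapsto A(a,-)\cdot\one$. For any $v\colon A\to A'$ we have $v_!A(a,-)\cong A'(va,-)$, naturally in $a$. So precomposition with $v_!$ corresponds to $(v\op)^*$. The $2$-functor $\HOM(-,\D)$ exchanges left and right adjoints, so precomposition with $v^*$ corresponds to $(v\op)_!$. Now apply this $2$-functor to the adjunction $g_!f^*\dashv f_*g^*$ of cocontinuous morphisms.
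\end{proof}

\begin{thm}\label{thm:main}
Let $\Phi$ be a set of functors and $\V=\V_\Phi$. For a derivator $\D$ the following are equivalent.
\begin{enumerate}
\item The derivator $\D$ is $\Phi$-stable.
\item There is a cocontinuous $\tau\colon\D\to\HOM(\V,\D)$ with $\ev\circ\tau\cong\id$.
\item The morphism $\ev\colon\HOM(\V,\D)\to\D$ is an equivalence.
\item The derivator $\D$ admits the structure of a $\V$-module.
\end{enumerate}
In that case the action is unique up to a unique isomorphism compatible with the unit constraints. Moreover, $P\otimes-\colon\D\to\D^A$ has a right adjoint for every $P\in\V(A)$.
\end{thm}

\begin{proof}
If $\D$ is $\Phi$-stable, then $\sigma$ takes values in models, because $S$ consists of $\Phi$-equivalences. It is cocontinuous by Lemma~\ref{lem:sigma}(i), and $\sigma_\one\cong\id$. Thus (i) implies (ii).

Assume (ii), and regard $\tau$ as a morphism $\D\to\D^C$ with components $\tau_c$. The hypothesis passes to each $\D^A$, so it suffices to show that $\ev$ is an equivalence at $\pt$. For a model $Y\in\D(C)$ consider
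\[
\tau Y\in\D(C\times C),\qquad (c,c')\mapsto\tau_c(Y_{c'}).
\]
For fixed $c'$ this is the model $\tau(Y_{c'})$. For fixed $c$ it is $\tau_cY$, which is a model since $\tau_c$ is cocontinuous. Now $\V\otimes\V$ is the localization of $\Psh(C\times C)$ at the maps $h\boxtimes yc$ and $yc\boxtimes h$, with $h\in S$ and $c\in C$. By Theorem~\ref{thm:cis}, the diagram $\tau Y$ extends to a cocontinuous $F_Y\colon\V\otimes\V\to\D$, functorially in $Y$. Corollary~\ref{cor:switch} gives isomorphisms
\[
\tau(Y_\one)\cong F_Y([-]\boxtimes\one)\cong F_Y(\one\boxtimes[-])\cong\tau_\one Y\cong Y
\]
in $\D(C)$, natural in $Y$. So $\tau$ is inverse to $\ev$, which proves (iii).

Assume (iii). An inverse of $\ev$ corresponds to a morphism $\otimes\colon\V\times\D\to\D$, cocontinuous in each variable, together with an isomorphism $\one\otimes-\cong\id$. By currying and induction on $n$, evaluation at $(\one,\dots,\one)$ is an equivalence from the prederivator of separately cocontinuous morphisms $\V^{\times n}\to\D$ to $\D$. For $n=2$ this yields a unique isomorphism $(P\otimes P')\otimes X\cong P\otimes(P'\otimes X)$ extending the one which the unit constraints provide at $P=P'=\one$. The coherence axioms hold because they hold at the units. This proves (iv).

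Conversely, an action transposes to a morphism $\tau$ as in (ii). So (iv) implies (ii), and every action is an inverse of $\ev$, which gives the uniqueness statement.

To see that (iii) implies (i), let $u\in\Phi$. By Proposition~\ref{prop:algebra}, $(u\op)_*$ is cocontinuous in $\V$. By Lemma~\ref{lem:adjoint}, $u_!$ has a left adjoint in $\D$, and is hence continuous.

It remains to construct the right adjoints. By duality $\D\op$ is $\Phi$-stable, so it satisfies (iii). The morphism $p_*k^*$ is cocontinuous in $\V$ by Lemma~\ref{lem:sigma}(i). Applied to $\D\op$, Lemma~\ref{lem:adjoint} then says that $p_*k^*\colon\D^N\to\D^C$ has a right adjoint. Hence so does $\sigma$. Any $P\in\V(A)$ has the form $f_!g^*[-]$ by Theorem~\ref{thm:cis}(i). Therefore $P\otimes-\cong f_!g^*\sigma$ is a composite of left adjoints.
\end{proof}

\begin{cor}\label{cor:detect}
For every set $\Phi$ we have $\Abs(\Stab(\Phi))=\Abs(\{\V_\Phi\})$, and hence $\Stab(\Phi)=\Stab(\Abs(\{\V_\Phi\}))$. If $\Phi$ and $\Psi$ are sets such that $\Phi$-stability and $\Psi$-stability agree for presentable $\infty$-categories, then they agree for all derivators.
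\end{cor}

\begin{proof}
One inclusion holds because $\V_\Phi$ is $\Phi$-stable. If $\V_\Phi$ is $u$-stable, then duality and Lemma~\ref{lem:adjoint} show that every $\Phi$-stable derivator is $u$-stable. For the last statement, note that $\V_\Phi$ is $\Psi$-stable and $\V_\Psi$ is $\Phi$-stable.
\end{proof}

\begin{egs}\label{egs:V}
Let $\Q$ be presentable and $\Phi$-stable. The homotopy category of cocontinuous functors $\V_\Phi\to\Q$ is the category of models in $\Q$, so evaluation at $\one$ identifies it with $\mathrm h\Q$. This determines $(\V_\Phi,\one)$ up to equivalence among $\Phi$-stable presentable $\infty$-categories with a chosen object. Comparing with the universal properties in \cite[\S4.8.2]{HA} and \cite[\S4]{GGN}, we find
\[
\V_{\{\emptyset\}}\simeq\Spc_*,\qquad \V_{\mathsf{FINDISC}}\simeq\mathrm{Mon}_{E_\infty}(\Spc),\qquad \V_{\mathsf{FIN}}\simeq\Sp .
\]
Thus a derivator is semiadditive if and only if it is a module over $E_\infty$-spaces, as was expected in \cite[\S1]{GS}.
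\end{egs}

\begin{rmk}\label{rmk:class}
No presentable $\V_\Phi$ exists for the proper class $\Phi$ of all discrete categories. The derivator represented by complete lattices and join-preserving maps is non-trivial, and it is $\Phi$-stable because its coproducts and products agree. On the other hand, let $\Q$ be presentable and $\Phi$-stable. Then $\Q$ is pointed, and its product functors are cocontinuous. So for an infinite regular cardinal $\lambda$ we have $\prod_\lambda X\simeq\colim_{\mu<\lambda}\prod_\mu X$, the maps being extensions by zero. If $X$ is $\lambda$-compact, the diagonal factors through some stage, which forces $\id_X=0$. Hence $\Q$ is trivial.
\end{rmk}

\begin{rmk}\label{rmk:hom}
The action need not have hom-objects, even when $\V_\Phi=\Sp$. We use a levelwise construction of the kind studied in \cite{LN}. Let $\D(A)$ be the category of pairs $(X,f)$, where $X$ lies in the derived category of $A$-diagrams of abelian groups and $f$ is an endomorphism of $X$ in that category. Restrictions and Kan extensions apply to such pairs, and they make $\D$ a stable derivator. The action is $P\otimes(X,f)=(P\otimes X,P\otimes f)$. Hence
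\[
\hom\big(P\otimes(\Z,0),(\Z,2)\big)=\{g\in H^0(P;\Z)\mid 2g=0\}.
\]
This functor of the spectrum $P$ vanishes on all spheres but not on $\Sigma^{-1}\mathbb S/2$, so it is not representable.
\end{rmk}

\section{Stability via weights}\label{sec:weights}

We now ask which classes $\Phi$ define ordinary stability. The upper bound on $\Phi$ follows from Corollary~\ref{cor:detect} and a standard finiteness argument in the manner of Wall \cite{Wall}.

\begin{prop}\label{prop:FP}
A functor belongs to $\Abs(\mathsf{STABLE})$ if and only if all its weights have type FP.
\end{prop}

\begin{proof}
By Corollary~\ref{cor:detect} and Examples~\ref{egs:V} it suffices to consider $\Sp$. There $\{W,-\}$ is the mapping spectrum out of $\Sigma^\infty_+W\in\Sp^{A\op}$, so it is cocontinuous exactly when $\Sigma^\infty_+W$ is compact. In that case $H\Z\otimes\Sigma^\infty_+W=\Z W$ is a perfect complex, so $W$ has type FP.

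Conversely, let $M\in\Sp^{A\op}$ be pointwise connective, and suppose that $H\Z\otimes M$ is represented by a complex $P_n\to\dots\to P_0$ of finitely generated projectives. We show by induction on $n$ that $M$ is compact. There is a retract $\widetilde P$ of a finite sum of objects $\Sigma^\infty_+A(-,a)$ with $H\Z\otimes\widetilde P\simeq P_0$. Since $\pi_0M=H_0M$, the inclusion of $P_0$ lifts to a map $\widetilde P\to M$. The homology of its cofiber is computed by $P_n\to\dots\to P_1$. By the Hurewicz theorem the cofiber is zero if $n=0$, and otherwise the induction hypothesis applies to its desuspension.
\end{proof}

For instance, let $G$ be a group of type FP which is not finitely presented \cite{BB}. Homotopy $G$-orbits then commute with all limits in every stable derivator. Yet $BG\to\pt$ is not left homotopy finite, since $BG$ does not have the homotopy type of a finite complex.

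For the lower bound we need three lemmas about a complete and cocomplete $\infty$-category $\Q$, with initial object $\emptyset$ and terminal object $t$. For $W\in\Psh(A)$ and $Y\in\Q^A$, let $W\otimes_AY$ be the weighted colimit. Call $W$ \textbf{absolute for $\Q$} if $W\otimes_A-$ preserves limits. By the pointwise formula, $\Q$ is $u$-stable exactly when all weights of $u$ are absolute.

Absolute weights are closed under retracts. They are also closed under left Kan extension, because $f_!W\otimes Y\simeq W\otimes f^*Y$. Note too that a weight of type FP is finitely generated as a presheaf of sets, since finitely many generators of $\Z W$ involve only finitely many elements of $W$.

\begin{lem}\label{lem:top}
If a finitely generated weight $W$ without a top is absolute for $\Q$, then $\Q$ is pointed or $\ulcorner$-stable.
\end{lem}

\begin{proof}
If $W$ is empty, then preservation of terminal objects gives $\emptyset\simeq t$. Otherwise let $i$ be the inclusion of the support. Then $i^*W\otimes Y\simeq W\otimes_Ai_*Y$, so we may assume that the support is all of $A$. By finite generation, every object maps to one of finitely many objects. As there is no top, there are objects $a_1,a_2$ which do not map to a common object. The cosieves they generate are disjoint, and so they are the fibers over $1$ and $2$ of a functor $f\colon A\to\ulcorner$. The absolute weight $W'=f_!W$ is a cospan of spaces
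\[
W'(1)\to W'(0)\leftarrow W'(2)
\]
with nonempty ends.

If some component of $W'(0)$ is hit from both sides, then $W'$ has a global section. The terminal weight is then a retract of $W'$, and $\Q$ is $\ulcorner$-stable.

Otherwise $y(1)\sqcup y(2)$ is a retract of $W'$, so $Y\mapsto Y_1\sqcup Y_2$ preserves limits. Composing with right Kan extension from $\{1,2\}$, we see that $\sqcup\colon\Q\times\Q\to\Q$ preserves limits. Applied to $(t,\emptyset)\times(\emptyset,t)=(\emptyset,\emptyset)$, this gives $\emptyset\simeq t$.
\end{proof}

\begin{lem}\label{lem:fold}
Let $A$ have no non-trivial endomorphisms, and let $u\colon A\to B$ have a weight $W$ of type FP which is not free. If $\Q$ is pointed and $u$-stable, then it is stable.
\end{lem}

\begin{proof}
We may assume that $A$ is skeletal. Its objects are then partially ordered, with $a\le a'$ if there is a morphism $a\to a'$. A minimal finite set of generators gives a surjection $P=\coprod_lA(-,a_l)\to W$. The kernel of $\Z P\to\Z W$ is nonzero, and it is finitely generated by Schanuel's lemma. Hence there is an object $a$ which is maximal among those where the kernel is nonzero. So $P(a')\cong W(a')$ for all $a'>a$, while two distinct elements $z,z'\in P(a)$ have the same image $x\in W(a)$. Neither $z$ nor $z'$ is an identity, since otherwise a generator would be redundant. Thus both lie in
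\[
P'=\coprod_{a_l>a}A(a,a_l)\subseteq P(a).
\]

Let $H=A(a,-)$, and let $\partial H\subseteq H$ be the subfunctor which is empty at $a$ and equals $H$ elsewhere. It is left Kan extended from the cosieve $\{a'>a\}$, on which $P$ and $W$ agree. So in spaces we have
\[
W\otimes_A\partial H\simeq P\otimes_A\partial H\simeq P',\qquad W\otimes_AH\simeq W(a).
\]
Let $X\in\Q$. At each object of $A$, the map $\partial H\cdot X\to H\cdot X$ is invertible or has domain $0$. Its cofiber square is therefore cartesian. Since $W\otimes_A-$ preserves limits and colimits, the cofiber square of $P'\cdot X\to W(a)\cdot X$ is cartesian as well.

The map of pointed sets $\{z,z'\}_+\to\{x\}_+$ is a retract of $P'_+\to W(a)_+$. The retraction sends the other elements over $x$ to $z$, and all remaining elements to the base point. We conclude that the cofiber square of the fold map $X\vee X\to X$ is cartesian.

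The mapping cone of $S^0\vee S^0\to S^0$ is a circle made of two arcs. Hence the cofiber of the fold map is $\Sigma X$, and the first arc provides a nullhomotopy of $X\to\Sigma X$. This identifies the fiber of $X\to\Sigma X$ with $X\times\Omega\Sigma X$. The invertible comparison map becomes
\[
X\vee X\xrightarrow{\ \theta\ }X\times X\xrightarrow{\id\times\eta_X}X\times\Omega\Sigma X,\qquad
\theta=\begin{pmatrix}1&1\\0&1\end{pmatrix},
\]
where $\eta_X$ is the unit of $\Sigma\dashv\Omega$. In particular, $\theta$ is a split monomorphism.

By duality the same argument applies to $\Q\op$, and it shows that the transpose of $\theta$ is a split epimorphism. The transpose differs from $\theta$ only by swapping the summands and the factors. So $\theta$ is invertible, and hence so is $\eta_X$. Dually the counit is invertible. Thus $\Sigma$ is an equivalence and $\Q$ is stable.
\end{proof}

For a weight $W=B(u-,b)$, let $|W|$ be the homotopy type of $(u/b)$, and let $R(W)$ be the fiber of $\Sigma^\infty_+|W|\to\mathbb S$. If $W$ has type FP, then $R(W)$ is a finite spectrum, because $\Sigma^\infty_+|W|$ is the colimit of the compact diagram $\Sigma^\infty_+W$. For the terminal weight on $A$ we write $R(A)$. The next lemma is a stable analogue of Carboni's description of affine categories as slices of additive ones \cite{Car}.

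\begin{lem}\label{lem:affine}
\begin{enumerate}
\item A $\ulcorner$-stable presentable $\infty$-category is equivalent to a slice $\A_{/m}$ of a stable presentable $\infty$-category $\A$.
\item A weight $W$ of type FP is absolute for such a slice $\A_{/m}$ if and only if $R(W)\otimes m=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $\Q$ be $\ulcorner$-stable and put $\A=\Q_{t/}$. Pushouts and limits in $\A$ are computed in $\Q$. So $\A$ is pointed and $\ulcorner$-stable, hence stable. Let $m=t\sqcup t$, pointed by the first summand. The functor $\Q\to\A_{/m}$ given by $X\mapsto t\sqcup X$ has the right adjoint $G(Y)=Y\times_mt$, the pullback along the second summand.

By duality, the pullback functor on cospans in $\Q$ is cocontinuous. The cospan $(t\sqcup X\to m\leftarrow t)$ is the coproduct of $(t\to t\leftarrow\emptyset)$ and $(X\to t\leftarrow t)$, whose pullbacks are $\emptyset$ and $X$. So the unit of the adjunction is invertible. Cocontinuity of pullbacks also shows that $G$ preserves pushouts.

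It remains to prove that $G$ is conservative. Suppose that $G$ inverts $f\colon Y\to Y'$. Then it also inverts $m\to m\sqcup_YY'$. As $\A$ is stable, the target is equivalent over $m$ to $m\times Z$, where $Z$ is the cofiber of $f$. Thus $Z\simeq G(m\times Z)\simeq G(m)=t$, and $f$ is invertible.

(ii) The weight $W$ is absolute for $\A$ by Proposition~\ref{prop:FP}. Colimits and wide pullbacks in $\A_{/m}$ are computed in $\A$, so $W\otimes_A-$ preserves wide pullbacks there. It therefore preserves all limits if and only if it preserves the terminal object. This means that $\Sigma^\infty_+|W|\otimes m\to m$ is invertible.
\end{proof}

\begin{defn}
Let $\T$ be a thick subcategory of finite spectra. A derivator is \textbf{$\T$-affine} if it is $A$-stable for every finite poset $A$ with $R(A)\in\T$. We write $\AFF(\T)$ for the collection of these derivators.
\end{defn}

We have $R(\ulcorner)=0$, and every finite spectrum is a shift of $R(A)$ for the face poset $A$ of some finite simplicial complex. So by Lemma~\ref{lem:affine}, the presentable members of $\AFF(\T)$ are the slices $\A_{/m}$ with $F\otimes m=0$ for all $F\in\T$. If $\T$ contains all finite spectra, then $\AFF(\T)=\mathsf{STABLE}$.

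We recall the thick subcategory theorem \cite{HS}, in its integral form \cite[\S9]{Bal}. A finite spectrum belongs to $\T$ if and only if it is annihilated by every Morava $K$-theory, at any prime and any height $0\le n\le\infty$, which annihilates $\T$. The slices $\Sp_{/K(n)}$ therefore show that the collections $\AFF(\T)$ are pairwise distinct. Moreover, no Morava $K$-theory annihilates a finite spectrum with nonzero rational homology \cite[Thm.~2.11]{Rav}. Hence a family generates all finite spectra as a thick subcategory exactly when one of its members is rationally nonzero.

\begin{thm}\label{thm:classification}
Let $\Phi$ be a class of functors whose domains have no non-trivial endomorphisms. Suppose that all weights of $\Phi$ have type FP and that some weight has no top.
\begin{enumerate}
\item If every weight is empty or representable, then $\Stab(\Phi)=\mathsf{POINT}$.
\item If every weight is free and some weight has at least two generators, then $\Stab(\Phi)=\mathsf{SEMIADD}$.
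\item If some weight is not free, then $\Stab(\Phi)=\AFF(\T)$, where $\T$ is the thick subcategory generated by the spectra $R(W)$ for the weights $W$ of $\Phi$.
\end{enumerate}
\end{thm}

\begin{proof}
Some subset $\Phi_0\subseteq\Phi$ satisfies the same hypotheses, falls under the same case, and generates the same $\T$. The theorem for the sets $\Phi_0\cup\{u\}$ with $u\in\Phi$ implies the theorem for $\Phi$. So we may assume that $\Phi$ is a set. By Corollary~\ref{cor:detect}, it then suffices to compare the presentable members of the two sides.

Let $\Q$ be presentable and $\Phi$-stable. By Lemma~\ref{lem:top} it is pointed or $\ulcorner$-stable. In case (iii), Lemma~\ref{lem:fold} shows that it is $\ulcorner$-stable in either event. By Lemma~\ref{lem:affine}, the presentable members of $\Stab(\Phi)$ are thus exactly the slices $\A_{/m}$ with $R(W)\otimes m=0$ for all weights $W$. The finite spectra annihilating $m$ form a thick subcategory, so these are the presentable members of $\AFF(\T)$.

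In cases (i) and (ii), a weight $W$ without a top is free on $n\neq1$ generators, so $R(W)$ has a sphere as a retract. If $\Q$ is $\ulcorner$-stable, then Lemma~\ref{lem:affine} gives $\Q\simeq\A_{/0}$. So $\Q$ is pointed in either event.

In case (ii), restriction to constant diagrams shows that $X\mapsto\bigvee_nX$ preserves products for some $n\ge2$. The same then holds for its retract $X\mapsto X\vee X$. The canonical map $X\vee Y\to X\times Y$ is a retract of the resulting equivalence
\[
(X\times Y)\vee(X\times Y)\to(X\vee X)\times(Y\vee Y),
\]
by keeping the first copy of $X$ and the second copy of $Y$. Thus $\Q$ is semiadditive.

The reverse inclusions in (i) and (ii) hold because, for $W$ free on $n$ generators, $W\otimes_A-$ is a coproduct of $n$ evaluation functors.
\end{proof}

\begin{thm}\label{thm:criterion}
Let $\Phi$ be a class of functors whose domains have no non-trivial endomorphisms. Then $\Stab(\Phi)=\mathsf{STABLE}$ if and only if the following four conditions hold.
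\begin{enumerate}
\item Every weight of $\Phi$ has type FP.
\item Some weight is not free.
\item Some weight has no top.
\item Some comma category $(u/b)$ with $u\in\Phi$ is not rationally acyclic.
\end{enumerate}
\end{thm}

\begin{proof}
Condition (i) is necessary by Proposition~\ref{prop:FP}. In the lattice $\{0<1\}$, the colimit $W\otimes_AY$ is the supremum of $Y$ over the support of $W$. If $W$ has a top, this is evaluation at the top, and so it preserves limits. As this lattice is not stable, (iii) is necessary.

Given (i) and (iii), Theorem~\ref{thm:classification} applies. It shows that $\Stab(\Phi)=\mathsf{STABLE}$ exactly when some weight is not free and the spectra $R(W)$ generate all finite spectra. These are conditions (ii) and (iv).
\end{proof}

\begin{cor}\label{cor:posets}
As $\Phi$ ranges over the classes of posets, the collections $\Stab(\Phi)$ containing $\mathsf{STABLE}$ are the collection of all derivators, $\mathsf{POINT}$, $\mathsf{SEMIADD}$, and the collections $\AFF(\T)$. They are pairwise distinct, and they are exactly the collections defined by classes of finite posets.
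\end{cor}

\begin{proof}
The terminal weight on a poset has a top exactly when the poset has a greatest element. The colimit is then an evaluation, so such posets may be discarded. If any posets remain, Proposition~\ref{prop:FP} and Theorem~\ref{thm:classification} apply. Each listed collection is defined by finite posets, and finite posets are absolute for stable derivators. Finally, the pointed members of $\AFF(\T)$ are stable, so $\AFF(\T)$ differs from the first three collections.
\end{proof}

\begin{egs}
Let $A$ be the poset with two minimal and two maximal elements whose nerve is a circle. An arbitrary derivator is stable if and only if colimits of shape $A$ commute with all limits. By contrast, the face poset of a triangulation of $\mathbb{RP}^2$ defines $\AFF(\T)$ for the thick subcategory generated by $\mathbb S/2$. This collection contains $\Sp_{/\mathbb S[1/2]}$, which is not pointed.
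\end{egs}

\begin{rmk}\label{rmk:endo}
The hypothesis on endomorphisms was used only in Lemma~\ref{lem:fold}, but it cannot be dropped. The set $\Phi=\{\emptyset,B\Z\}$ satisfies the four conditions of Theorem~\ref{thm:criterion}. However, for an automorphism $g$ of a complete lattice, the map $x\mapsto\bigvee_{n\in\Z}g^nx$ naturally identifies the coinvariants with the invariants. So complete lattices and join-preserving maps represent a $\Phi$-stable derivator which is not stable.
\end{rmk}

\end{document}
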